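\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,eucal,microtype}
\usepackage[letterpaper,margin=1.4in]{geometry}
\swapnumbers
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}\mathrm{p}}
\newcommand{\Glob}{\mathcal{G}\mathrm{lob}}
\newcommand{\Thick}{\operatorname{Thick}^{\otimes}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fib}{\operatorname{Fib}}
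\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ol}{\overline}
\newcommand\tqed{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangleleft$}}

\begin{document}

\title{Descendability of equivariant chromatic localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, at every prime and height, the finite groups for which Borel Morava $E$-theory satisfies the strong form of the Hopkins--Ravenel smash product theorem. For these groups we obtain a vanishing line which does not depend on the group. For an arbitrary finite group we show that the Adams spectral sequence still converges to the localization, and we compute the heights of the geometric fixed points of the local sphere. At height $1$, we use power operations to characterize all locally descendable commutative ring $G$-spectra.
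\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, and let $E_n$ be a Morava $E$-theory of height $n\geq 1$. The smash product theorem of Hopkins and Ravenel \cite[Chapter 8]{Rav} says, in its strong form, that the local sphere $L_nS$ lies in the thick $\otimes$-ideal generated by $E_n$. It follows that $L_n$ is smashing, that it is computed by the $E_n$-based Adams spectral sequence, and that this spectral sequence has a horizontal vanishing line. Following Balderrama \cite[Appendix A]{Bal}, a ring $R$ is called \emph{locally descendable} if $R$-localization is smashing and $L_RS\in\Thick(R)$.

Now let $G$ be a finite group, and write $b_G(E_n)$ for the genuine $G$-spectrum representing Borel $E_n$-cohomology. For $p$-groups this is the height $n$ analogue of $p$-adic equivariant $K$-theory. To compute with the $b_G(E_n)$-local sphere, for instance to compute its norms by the method of \cite{Bal}, one needs to know how much of the smash product theorem holds equivariantly. Balderrama proves that $b_G(E_n)$ is locally descendable when $G$ is an elementary abelian $p$-group \cite[Proposition A.4.8]{Bal}, and expects the same for all abelian $p$-groups. Behrens--Carlisle \cite{BC} have since proved an equivariant smash product theorem for abelian $p$-groups. For related work see \cite{Car} on smashing localizations, and \cite{Li} on the $KU_G$-local sphere.

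The obstacle in general is that descendability depends on the coherent action of Weyl groups on geometric fixed points. For nonabelian groups, these actions turn out to obstruct the theorem, and to do so more often as the height grows. Write $\rk(H)$ for the minimal number of generators of $H$ if $H$ is an abelian $p$-group, and set $\rk(H)=\infty$ for any other finite group.

\begin{defn}
For a finite group $H$, let
\[
\ell(H)=\min\{\rk(A)+\rk(H/A) : A\subset H\text{ normal}\}.
\]
A finite group is \emph{$n$-allowable} if every subgroup $H$ with $\ell(H)\leq n$ is abelian.
\tqed
\end{defn}

Explicitly (Lemma \ref{lem:groups}):
\begin{itemize}
\item every finite group is $1$-allowable;
\item $G$ is $2$-allowable if and only if it has no nonabelian metacyclic $p$-subgroup;
\item for $n\geq 3$, $G$ is $n$-allowable if and only if its Sylow $p$-subgroups are abelian.
\end{itemize}

Our results are not special to $E_n$. Throughout the introduction, $R$ denotes any $E_n$-local $\bbE_\infty$ ring with $K(n)\otimes R\neq 0$. Examples include $E_n$, its homotopy fixed points for finite subgroups of the Morava stabilizer group, $KO_{(p)}$, and $TMF_{(p)}$.

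\begin{theorem}[Subsection \ref{ssec:together}]\label{thm:main}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item $b_G(R)$ is locally descendable.
\item $b_G(R)$-localization is smashing.
\item $G$ is $n$-allowable.
\end{enumerate}
Moreover, there is an integer $s$, depending only on $p$ and $n$, such that for every $n$-allowable $G$ and every $G$-spectrum $X$, the $RO(G)$-graded $b_G(R)$-based Adams spectral sequence of $X$ vanishes in filtrations $\geq s$ from the $E_{s+1}$-page on.
\tqed
\end{theorem}

The equivalence of (2) and (3) is a statement about Bousfield classes, and can also be extracted from the recent computation of the Balmer spectrum of finite $G$-spectra \cite[Theorem 1.3]{BHLM}, which extends the abelian case of \cite{BHNNNS}. We do not use these results. Neither (1) nor the vanishing line is determined by the Bousfield class, as Example \ref{ex:notdesc} shows.

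The main step is to understand the action of $P/A$ on $\Phi^Ab_P(E_n)$ when $A$ is central in a $p$-group $P$. We use a form of the character map of Hopkins--Kuhn--Ravenel \cite{HKR} and Stapleton \cite{Sta} to compare this with the action on $E_t^{BA}$, for $t\leq n-\rk(A)$, which comes from the fibration $BP\to B(P/A)$. In the allowable case the unit of $E_t^{BA}$ splits equivariantly.

\subsection{Further results}

When $G$ is not $n$-allowable, a good deal survives, and the failure of Theorem \ref{thm:main} can be measured exactly. Say that a ring spectrum has \emph{height $m$} if it is Bousfield equivalent to $E_m$, where $E_0=H\bbQ$ and $E_m=0$ for $-\infty\leq m<0$. The ring $\Phi^Hb_G(R)$ has height $n-\rk(H)$, and so vanishes unless $H$ is abelian. The local sphere also sees metabelian subgroups.

\begin{theorem}[Section \ref{sec:all}]\label{thm:all}
Let $G$ be any finite group.
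\begin{enumerate}
\item $b_G(R)$-localization agrees with $b_G(R)$-nilpotent completion on all $G$-spectra. It commutes with restriction to subgroups and preserves $G$-$\bbE_\infty$ rings.
\item For every $H\subset G$, the ring $\Phi^HL_{b_G(R)}S_G$ has height $n-\ell(H)$.
\tqed
\end{enumerate}
\end{theorem}

\begin{ex}
Take $p=2$, and let $G$ be dihedral or quaternion of order $8$. Then $\ell(G)=2$. Thus $\Phi^GL_{b_G(E_2)}S_G$ is a nonzero rational ring, although $\Phi^Gb_G(E_2)=0$. For $p$ odd, a nonabelian group $G$ of exponent $p$ is $2$-allowable but not $3$-allowable, so that $b_G(E_2)$ is locally descendable while $b_G(E_3)$-localization is not smashing.
\tqed
\end{ex}

These theorems have a global form. Let $\calF$ be a global family of finite groups, and let $b_\calF(R)\in\Glob_\calF$ be the global Borel theory of $R$ \cite[Section 4.5]{Sch}.

\begin{cor}[Subsection \ref{ssec:together}]\label{cor:global}
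Localization with respect to $b_\calF(R)$ agrees with nilpotent completion and preserves ultracommutative ring spectra. If every group in $\calF$ is $n$-allowable, then it is smashing.
\tqed
\end{cor}

In particular, the results of \cite{Bal} on power operations in spectral sequences apply to the $b_G(E_n)$-local sphere for every $G$ and $n$.

Our last result concerns a more general problem raised in \cite[Subsection A.3]{Bal}: to decide when a ring spectrum with a nontrivial group action is locally descendable. We solve this for commutative rings of height $1$, with no hypotheses of finiteness, flatness, or orientability. For a spectrum $Y$ with $H$-action, write $Y^{\tau H}=\Phi^Hb_H(Y)$ for its proper Tate construction. This is $Y^{tC_p}$ when $H=C_p$.

\begin{theorem}[Section \ref{sec:one}]\label{thm:one}
Let $G$ be any finite group, and let $T$ be a commutative algebra in $\Sp^G$ whose geometric fixed points are $E_1$-local. Then $T$ is locally descendable if and only if
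\[
(\Phi^KT)^{\tau C}\neq 0
\]
for every subgroup $K\subset G$ with $K(1)\otimes\Phi^KT\neq0$ and every cyclic $p$-subgroup $C$ of the Weyl group $W_GK$.
\tqed
\end{theorem}

This follows from a splitting theorem, proved using the power operation $\theta$: if a cyclic $p$-group $C$ acts on a $K(1)$-local commutative $KU_p$-algebra $B$, then either $B^{\tau C}=0$ or the unit of $B$ splits equivariantly (Proposition \ref{prop:summand}). We do not know an analogue of Theorem \ref{thm:one} for arbitrary actions at heights $n\geq2$.

\subsection{Organization}

Section \ref{sec:prelim} collects what we need about exponents of nilpotence and Tate constructions. In Section \ref{sec:weyl} we study Weyl group actions, and prove descendability and the vanishing line for allowable groups. In Section \ref{sec:all} we prove Theorem \ref{thm:all} and finish the proof of Theorem \ref{thm:main}. Section \ref{sec:one}, which depends only on Section \ref{sec:prelim}, contains the proof of Theorem \ref{thm:one}.

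\section{Exponents and Tate constructions}\label{sec:prelim}

The material in this section is essentially known. We write $\Sp^G$ for genuine $G$-spectra and $\Sp^{BG}$ for spectra with $G$-action. An ordinary spectrum is regarded as an object of either category by inflation. From now on $E_t$, for $t\geq1$, is the Morava $E$-theory of a fixed formal group of height $t$ over $\bbF_p$, with $E_1=KU_p$. If $k$ is an algebraically closed field of characteristic $p$, then $E_t(k)$ is the corresponding theory over $k$. We set $L_t=L_{E_t}$ and $M_tS=\Fib(L_tS\to L_{t-1}S)$.

\subsection{Exponents}

Let $T$ be an algebra in a presentably symmetric monoidal stable $\infty$-category with unit $S$, and let $\ol T=\Fib(S\to T)$. Define $\exp_T(X)$ to be the least $s\geq0$ for which $\ol T{}^{\otimes s}\otimes X\to X$ is null, or $\infty$ if there is none; see \cite[Section 4]{MNN17} and \cite[Section 2]{Mat}.

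\begin{lemma}\label{lem:exp}
${}$
\begin{enumerate}
\item $T$-modules have exponent at most $1$. Exponents are subadditive in cofiber sequences, and do not increase under retracts or under tensoring with any object. The exponent of a finite sum is the largest exponent of a summand.
\item $\exp_T(X)<\infty$ if and only if $X\in\Thick(T)$.
\item If $T'$ is another algebra, then $\exp_T(X)\leq\exp_T(T')\cdot\exp_{T'}(X)$.
\item Let $Q\subset W$ be finite groups and $T\in\Sp^{BW}$. Then $\exp_T(\Ind_Q^WY)\leq\exp_T(Y)$ for $Y\in\Sp^{BQ}$. If $Q$ is a Sylow $p$-subgroup, then the exponent of a $p$-local object of $\Sp^{BW}$ may be computed in $\Sp^{BQ}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a cofiber sequence $X'\to X\to X''$ whose outer terms have exponents $s'$ and $s''$. The map $\ol T{}^{\otimes s''}\otimes X\to X$ lifts to $X'$, and so the map $\ol T{}^{\otimes s'+s''}\otimes X\to X$ is null. The rest of (1) is immediate. If $\exp_T(X)\leq s$, then $X$ is a retract of $\Cof(\ol T{}^{\otimes s}\to S)\otimes X$, which has a filtration with quotients $T\otimes\ol T{}^{\otimes i}\otimes X$ for $0\leq i<s$. With (1), this gives (2) and (3). The first claim of (4) follows from the projection formula. For the second, the composite $X\to\Ind_Q^WX\to X$ is multiplication by $[W:Q]$ on underlying spectra, and so is an equivalence.
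\end{proof}

By the smash product theorem, the integers
\[
s_t=\exp_{E_t}(L_tS)
\]
are finite, and $s_0=1$. We use the following results of Balderrama.

\begin{lemma}\label{lem:criterion}
${}$
\begin{enumerate}
\item Let $T$ be an algebra in $\Sp^{BW}$ whose underlying spectrum has height $m$. Then $T$ is locally descendable if and only if $\exp_T(L_mS)<\infty$.
\item An algebra $T$ in $\Sp^G$ is locally descendable if and only if $\Phi^KT\in\Sp^{BW_GK}$ is locally descendable for all $K\subset G$. In this case, $\Phi^KL_TS_G\simeq L_{\Phi^KT}S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Acyclicity in $\Sp^{BW}$ is detected on underlying spectra. Thus in (1), $T$-localization is the smashing localization $L_mS\otimes(-)$, and Lemma \ref{lem:exp}(2) applies. Part (2) is \cite[Theorem A.3.1, Proposition A.1.8]{Bal}. The definition of local descendability used there agrees with ours by \cite[Proposition A.1.6]{Bal}.
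\end{proof}

\subsection{Blueshift}

We need two facts about Morava $E$-theory. The first is the chromatic Nullstellensatz of Burklund--Schlank--Yuan \cite[Theorem D]{BSY}: if $t\geq1$ and $T$ is an $\bbE_\infty$ ring with $K(t)\otimes T\neq0$, then there is an $\bbE_\infty$ map $T\to E_t(k)$ for some algebraically closed field $k$.

The second is that if $E$ is a Morava $E$-theory of height $m$ with trivial $H$-action, then $E^{\tau H}$ is $E_{m-\rk(H)}$-local and has height $m-\rk(H)$. In particular it vanishes unless $H$ is an abelian $p$-group. For $H$ abelian, it is obtained from $E^{BH}=F(BH_+,E)$ by inverting the Euler classes of the nontrivial characters of $H$. See \cite{HKR}, \cite[Section 5]{MNN19}, and \cite[Lemmas A.4.7 and A.4.9]{Bal}, where the computation of the height is credited to Torii.

\begin{lemma}\label{lem:blue}
Let $H$ be a finite group.
\begin{enumerate}
\item If $Y\in\Sp^{BH}$ is $E_m$-local, then $Y^{\tau H}$ is $E_{m-\rk(H)}$-local.
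\item Let $m\geq0$, and let $T$ be an $E_m$-local $\bbE_\infty$ ring with trivial action and $K(m)\otimes T\neq0$. Then $T^{\tau H}$ has height $m-\rk(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear for $m\leq0$, so suppose $m\geq1$.

(1)~~By the smash product theorem, $Y$ lies in the thick subcategory of $\Sp^{BH}$ generated by $E_m$-modules. The functor $(-)^{\tau H}$ is exact and lax monoidal. So $Y^{\tau H}$ lies in the thick subcategory generated by $E_m^{\tau H}$-modules, and these are $E_{m-\rk(H)}$-local.

(2)~~By (1) and the Nullstellensatz, there are ring maps $L_{m-\rk(H)}S\to T^{\tau H}\to E_m(k)^{\tau H}$. The outer terms both have height $m-\rk(H)$.
\end{proof}

\subsection{Monochromatic layers}

For $K\subset G$, let $j_K$ be the right adjoint of the functor $\Phi^K\colon\Sp^G\to\Sp^{BW_GK}$.

\begin{lemma}\label{lem:j}
Let $Y\in\Sp^{BW_GK}$. The counit $\Phi^Kj_KY\to Y$ is an equivalence, and for $H\subset G$ we have
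\[
\Phi^Hj_KY\simeq\bigoplus_{K'}Y^{\tau(H/K')}.
\]
Here $K'$ runs over the $G$-conjugates of $K$ which are normal subgroups of $H$, and $H/K'$ acts on $Y$ through an isomorphism $W_GK'\cong W_GK$ given by conjugation.
\end{lemma}
\begin{proof}
Let $N=N_G(K)$. The functor $\Phi^K$ factors as $\Sp^G\to\Sp^N\to\Sp^{N/K}\to\Sp^{B(N/K)}$. The right adjoint of the middle functor identifies $\Sp^{N/K}$ with the $N$-spectra whose geometric fixed points vanish at subgroups not containing $K$. Thus $j_KY=\Ind_N^GZ$, where $\Phi^{H'}Z=Y^{\tau(H'/K)}$ if $K\subset H'$ and $\Phi^{H'}Z=0$ otherwise. Now apply the formula $\Phi^H\Ind_N^GZ\simeq\bigoplus_{gN\in(G/N)^H}\Phi^{g^{-1}Hg}Z$.
\end{proof}

A $G$-spectrum is \emph{concentrated at $K$} if its geometric fixed points vanish at all subgroups not conjugate to $K$. The functor $\Phi^K$ is an equivalence from such $G$-spectra to $\Sp^{BW_GK}$ \cite[Proposition A.2.4]{Bal}. The following is a form of the monochromatic tom Dieck splitting; compare \cite{CMNN}. It is the reason that our bounds do not grow with the subgroup lattice.

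\begin{prop}\label{prop:layers}
Let $T$ be an algebra in $\Sp^G$, and let $X$ be a $G$-spectrum with $E_n$-local geometric fixed points. Then
\[
\exp_T(X)\leq\sum_{t=0}^n\max_{K\subset G}\,\exp_{\Phi^KT}(M_tS\otimes\Phi^KX),
\]
where the exponents on the right are taken in $\Sp^{BW_GK}$.
\end{prop}
\begin{proof}
The $G$-spectrum $X\simeq L_nS\otimes X$ has a filtration with quotients $M_tS\otimes X$ for $0\leq t\leq n$. Consider the map
\[
M_tS\otimes X\to\bigoplus_{(K)}X_K,\qquad X_K=M_tS\otimes j_K(L_t\Phi^KX),
\]
the sum being over conjugacy classes. If $H$ is not conjugate to $K$, then $\Phi^Hj_K(L_t\Phi^KX)$ is $E_{t-1}$-local by Lemmas \ref{lem:j} and \ref{lem:blue}, and so is annihilated by $M_tS$. Hence $X_K$ is concentrated at $K$, with $\Phi^KX_K\simeq M_tS\otimes\Phi^KX$. The displayed map is therefore an equivalence on all geometric fixed points. As $\ol T{}^{\otimes s}\otimes X_K$ is also concentrated at $K$, we have $\exp_T(X_K)=\exp_{\Phi^KT}(\Phi^KX_K)$. Now apply Lemma \ref{lem:exp}(1).
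\end{proof}

\section{Weyl group actions on geometric fixed points}\label{sec:weyl}

In this section and the next, we fix $n\geq1$ and an $E_n$-local $\bbE_\infty$ ring $R$ with $K(n)\otimes R\neq0$. We also fix an $\bbE_\infty$ map $R\to E$ to a Morava $E$-theory of height $n$.

\subsection{Allowable groups}

\begin{lemma}\label{lem:groups}
Every finite group is $1$-allowable. A finite group is $2$-allowable if and only if its metacyclic $p$-subgroups are abelian. For $n\geq3$, it is $n$-allowable if and only if all of its $p$-subgroups are abelian.
\end{lemma}
\begin{proof}
A group $H$ with $\ell(H)<\infty$ is a $p$-group. If $H$ is nonabelian, then $\ell(H)\geq2$, with equality exactly when $H$ is a metacyclic $p$-group. It remains to show that every nonabelian $p$-group $P$ has a nonabelian subgroup $H$ with $\ell(H)\leq3$. Choose a noncentral $x\in P$ whose image in $P/Z(P)$ is central, and choose $y\in P$ with $z=[x,y]\neq1$. As $z$ is central, $A=\langle x,z\rangle$ is an abelian normal subgroup of $H=\langle x,y\rangle$. It has rank at most $2$, and $H/A$ is cyclic.
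\end{proof}

\subsection{The character map}

Let $P$ be a $p$-group and $A\subset P$ a central subgroup. Write $Q=P/A$ and $f\colon BP\to BQ$. For an $\bbE_\infty$ ring $F$, let $f_\ast F\in\Sp^{BQ}$ be the pushforward of the constant local system. This is a commutative $F$-algebra with underlying spectrum $F^{BA}$. We regard $E^{\tau A}=\Phi^Ab_P(E)$ as a commutative algebra in $\Sp^{BQ}$ by its Weyl action. There is an equivariant ring map
\[
f_\ast E\simeq b_P(E)^A\to E^{\tau A},
\]
which on underlying spectra inverts the Euler classes of the nontrivial characters of $A$.

\begin{prop}\label{prop:character}
Any nonequivariant $\bbE_\infty$ map $\phi\colon E^{\tau A}\to F$ gives rise to a map $E^{\tau A}\to f_\ast F$ of commutative algebras in $\Sp^{BQ}$.
\end{prop}
\begin{proof}
As $A$ is central, multiplication $\mu\colon A\times P\to P$ is a homomorphism, and it has the same composite to $Q$ as the projection $A\times P\to P$. Restriction along $\mu$ therefore defines a map $f_\ast E\to f_\ast(E^{BA})$, where $E^{BA}$ is regarded as a constant local system on $BP$. Composing with $E^{BA}\to E^{\tau A}\to F$, we obtain a map
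\[
\chi\colon f_\ast E\to f_\ast F
\]
of commutative algebras in $\Sp^{BQ}$.

The underlying map $E^{BA}\to F^{BA}$, followed by evaluation at the basepoint, is the composite $E^{BA}\to E^{\tau A}\to F$. As $BA$ is connected, an element of $\pi_0F^{BA}$ is a unit as soon as its value at the basepoint is a unit. Thus $\chi$ inverts the Euler classes of the nontrivial characters. It follows that the equivariant ring map
\[
f_\ast F\to E^{\tau A}\otimes_{f_\ast E}f_\ast F
\]
is an equivalence on underlying spectra, and so is an equivalence. Its target is an $E^{\tau A}$-algebra.
\end{proof}

\begin{lemma}\label{lem:split}
Let $F=E_t(k)$, and suppose that either $P$ is abelian or $t=1$. Then $F$, with trivial action, is a retract of $f_\ast F$ in $\Sp^{BQ}$.
\end{lemma}
\begin{proof}
First suppose that $P$ is abelian. The ring $F^\ast BA$ is finitely generated and free over $F^\ast$, on classes in degree $0$, and is generated as an algebra by the first Chern classes of characters \cite[Section 5]{HKR}. Every character of $A$ extends to $P$, so $F^0BP\to F^0BA$ is surjective. Lift a basis of $F^0BA$ to $F^0BP=\pi_0(f_\ast F)^{\h Q}$. These lifts define a map $\bigoplus F\to f_\ast F$ of $F$-modules in $\Sp^{BQ}$, which is an equivalence on underlying spectra.

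Now suppose that $t=1$. By $K(1)$-local Tate vanishing \cite{HS}, the norm $f_!F\to f_\ast F$ is an equivalence, where $f_!$ is the $K(1)$-local left Kan extension. The unit and counit then give an equivariant map
\[
F\to f_\ast F\simeq f_!F\to F.
\]
Its underlying map is multiplication by the semiadditive cardinality of $BA$. In a Morava $E$-theory of height $t$, this cardinality is $|\operatorname{Hom}(\bbZ_p^t,A)|/|A|=|A|^{t-1}$; see \cite[Section 2.2]{CSY}. For $t=1$ it is $1$, so the composite is an equivalence.
\end{proof}

\subsection{Descendability for allowable groups}

\begin{prop}\label{prop:weyl}
Let $G$ be $n$-allowable, let $A\subset G$ be an abelian $p$-subgroup, and let $0\leq t\leq n-\rk(A)$. Write $T=\Phi^Ab_G(R)\in\Sp^{BW_GA}$. Then
\[
\exp_T(L_tS)\leq s_t.
\]
\end{prop}
\begin{proof}
Choose $A\subset P\subset N_G(A)$ so that $Q=P/A$ is a Sylow $p$-subgroup of $W_GA$. By Lemma \ref{lem:exp}(3) and (4), it suffices to show that $E_t$, with trivial action, is a retract of a $T$-module in $\Sp^{BQ}$. The map $R\to E$ induces an equivariant ring map $T\to E^{\tau A}$, and $E^{\tau A}$ has height $n-\rk(A)\geq t$.

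If $t=0$, then $H\bbQ\otimes T$ is a nonzero ring. Rational spectra with $Q$-action are determined by their homotopy groups as $\bbQ[Q]$-modules, so the unit $H\bbQ\to H\bbQ\otimes T$ splits by Maschke's theorem.

Suppose $t\geq1$. By the Nullstellensatz there is an $\bbE_\infty$ map $\phi\colon E^{\tau A}\to F=E_t(k)$. The $\pi_0E_t$-module $\pi_0F$ is the completion of a nonzero free module. Hence $F$ is the $K(t)$-localization of a sum of copies of $E_t$, and has $E_t$ as a retract. So it suffices to show that $F$ is a retract of a $T$-module. If $A$ is trivial, then $Q$ acts trivially on $E^{\tau A}=E$, and $\phi$ already makes $F$ into a $T$-algebra.

Finally, suppose that $t\geq1$ and $A$ is nontrivial. Then $1\leq\rk(A)\leq n-1$. For any $g\in P$ we have
\[
\ell(\langle A,g\rangle)\leq\rk(A)+1\leq n,
\]
so that $\langle A,g\rangle$ is abelian. Thus $A$ is central in $P$, and Proposition \ref{prop:character} makes $f_\ast F$ into a $T$-algebra. If $n\geq3$, then $P$ is abelian by Lemma \ref{lem:groups}. If $n=2$, then $t=1$. In either case $F$ is a retract of $f_\ast F$ by Lemma \ref{lem:split}.
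\end{proof}

\begin{theorem}\label{thm:desc}
If $G$ is $n$-allowable, then $b_G(R)$ is locally descendable. The local sphere $U=L_{b_G(R)}S_G$ satisfies
\[
\Phi^HU\simeq L_{n-\rk(H)}S,\qquad \exp_{b_G(R)}(U)\leq s_0+\cdots+s_n.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:blue}, $\Phi^Hb_G(R)=R^{\tau H}$ has height $n-\rk(H)$. If $\rk(H)>n$, then it is zero, and so is locally descendable. Otherwise it is locally descendable in $\Sp^{BW_GH}$ by Proposition \ref{prop:weyl} and Lemma \ref{lem:criterion}(1). Lemma \ref{lem:criterion}(2) now shows that $b_G(R)$ is locally descendable and identifies $\Phi^HU$.

The object $M_tS\otimes\Phi^HU$ vanishes for $t>n-\rk(H)$. For $t\leq n-\rk(H)$ it is equivalent to $M_tS\otimes L_tS$, and so has exponent at most $s_t$ by Proposition \ref{prop:weyl}. The bound follows from Proposition \ref{prop:layers}.
\end{proof}

\section{Arbitrary finite groups}\label{sec:all}

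Let $G$ be any finite group, and let $\calA$ be the family of abelian $p$-subgroups of $G$. Every group in $\calA$ is $n$-allowable, and $\Phi^Hb_G(R)=0$ for $H\notin\calA$.

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm:all}(1)]
Let $X$ be a $G$-spectrum, and let $C$ be the cofiber of the map $X\to X^\wedge_{b_G(R)}$ to its nilpotent completion. The completion is $b_G(R)$-local, so we must show that $b_G(R)\otimes C=0$.

Restriction to a subgroup $H$ is symmetric monoidal, preserves limits, and takes $b_G(R)$ to $b_H(R)$. It therefore commutes with nilpotent completion. If $H\in\calA$, then $b_H(R)$ is locally descendable by Theorem \ref{thm:desc}, so $b_H(R)$-nilpotent completion agrees with localization \cite[Proposition A.1.6]{Bal}. Thus $b_G(R)\otimes C$ restricts to zero on $H$. If $H\notin\calA$, then $\Phi^H(b_G(R)\otimes C)=0$ because $\Phi^Hb_G(R)=0$. Hence all geometric fixed points of $b_G(R)\otimes C$ vanish.

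This identifies localization with completion, and so shows that it commutes with restriction. As $b_G(R)$ is a $G$-$\bbE_\infty$ ring, the completion of a $G$-$\bbE_\infty$ ring is the totalization of a cosimplicial $G$-$\bbE_\infty$ ring, as in \cite[Proposition A.3.4]{Bal}.
\end{proof}

\subsection{Geometric fixed points of the local sphere}

Call a $G$-spectrum $X$ \emph{$\calA$-complete} if every map $Z\to X$ is null whenever $\Phi^AZ=0$ for all $A\in\calA$. Such $Z$ are $b_G(R)$-acyclic, so every $b_G(R)$-local spectrum is $\calA$-complete. By adjunction, $j_AY$ is $\calA$-complete for $A\in\calA$.

\begin{lemma}\label{lem:upper}
Suppose that $X$ is $\calA$-complete, and that $\Phi^AX$ is $E_{n-\rk(A)}$-local for all $A\in\calA$. Then $\Phi^HX$ is $E_{n-\ell(H)}$-local for all $H\subset G$.
\end{lemma}
\begin{proof}
First let $X=j_AY$, where $A\in\calA$ and $Y$ is $E_{n-\rk(A)}$-local. By Lemmas \ref{lem:j} and \ref{lem:blue}, $\Phi^HX$ is a finite sum of $E_{n-\rk(A')-\rk(H/A')}$-local spectra, indexed by normal subgroups $A'\subset H$. So $X$ satisfies the conclusion of the lemma. As $\ell(H)=\rk(H)$ for $H\in\calA$, it satisfies the hypotheses as well.

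In general, choose representatives $A_1,\ldots,A_r$ for the conjugacy classes in $\calA$, with $|A_1|\leq\cdots\leq|A_r|$. Set $X_0=X$ and
\[
X_i=\Fib(X_{i-1}\to j_{A_i}\Phi^{A_i}X_{i-1}).
\]
By induction, each $X_i$ satisfies the hypotheses of the lemma, and by Lemma \ref{lem:j} we have $\Phi^{A_l}X_i=0$ for $l\leq i$. As $X_r$ is $\calA$-complete, it follows that $X_r=0$. Thus $X$ has a finite filtration whose quotients are of the form just considered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(2)]
Write $U=L_{b_G(R)}S_G$. As localization commutes with restriction, we may suppose $G=H$. For the same reason, Theorem \ref{thm:desc} shows that if $A\in\calA$ then the unit induces an equivalence
\[
L_{n-\rk(A)}S\simeq\Phi^AU.
\]
Being induced by the unit, this equivalence is equivariant for the trivial action of $W_GA$ on the left. By Lemma \ref{lem:upper}, $\Phi^GU$ is $E_{n-\ell(G)}$-local. In particular it vanishes if $\ell(G)>n$.

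If $\ell(G)\leq n$, choose a normal subgroup $A$ with $\ell(G)=\rk(A)+\rk(G/A)$. Applying $\Phi^G$ to the ring map $U\to j_A\Phi^AU$, we obtain ring maps
\[
L_{n-\ell(G)}S\to\Phi^GU\to(L_{n-\rk(A)}S)^{\tau(G/A)}.
\]
By Lemma \ref{lem:blue}(2), the outer terms both have height $n-\ell(G)$. Hence so does $\Phi^GU$.
\end{proof}

\subsection{Putting everything together}\label{ssec:together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (3)$\Rightarrow$(1) is Theorem \ref{thm:desc}, and (1)$\Rightarrow$(2) holds by definition. Suppose that (2) holds, and write $U=L_{b_G(R)}S_G$. Let $H\subset G$ be nonabelian, and choose a $G$-spectrum $Z$ concentrated at $H$ with $\Phi^HZ=S$. Then $Z$ is $b_G(R)$-acyclic, so $U\otimes Z=0$ and thus $\Phi^HU=0$. By Theorem \ref{thm:all}(2) we have $\ell(H)>n$, which proves (3).

For the last assertion, take $s=s_0+\cdots+s_n$. The Adams spectral sequence of $X$ agrees with that of $U\otimes X$. By Theorem \ref{thm:desc}, every $s$-fold composite in the Adams tower of $U\otimes X$ is null. It follows that the spectral sequence degenerates at $E_{s+1}$ and vanishes there in filtrations $\geq s$.
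\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
The forgetful functor $\Glob_\calF\to\prod_{G\in\calF}\Sp^G$ is symmetric monoidal, conservative, and limit-preserving, and it takes the ultracommutative ring spectrum $b_\calF(R)$ to the family of the $b_G(R)$ \cite[Section 4.5]{Sch}. By \cite[Lemma A.1.4]{Bal}, such a functor reflects the agreement of localization with nilpotent completion and, given this agreement, the property of being smashing. So these claims follow from Theorems \ref{thm:all} and \ref{thm:main}. The claim about ultracommutative ring spectra then follows from \cite[Proposition A.3.4]{Bal}.
\end{proof}

\section{Commutative rings of height one}\label{sec:one}

\subsection{A lemma on Frobenius lifts}

The following is in the spirit of the irreducibility lemma for distinguished elements of Bhatt--Scholze \cite[Section 2]{BS}.

\begin{lemma}\label{lem:delta}
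Let $D$ be a $p$-torsion free commutative ring with $p$ in its Jacobson radical, and let $\psi$ be an endomorphism of $D$ with $\psi(x)\equiv x^p\pmod p$ for all $x$. Let $m\geq1$, and let $q\in D$ satisfy $q^{p^m}=1$ and $\psi(q)=q^p$. If
\[
\nu=1+q+\cdots+q^{p^m-1}
\]
is divisible by $p$, then $q^{p^{m-1}}=1$.
\end{lemma}
\begin{proof}
For $0\leq j\leq m$, consider the idempotent
\[
\epsilon_j=\frac{1}{p^{m-j}}\sum_{0\leq i<p^{m-j}}q^{ip^j}\in D[\tfrac1p].
\]
We have $\epsilon_m=1$, and $\psi(\epsilon_j)=\epsilon_{j+1}$ for $j<m$. Suppose that $y=p^a\epsilon_j$ lies in $D$ for some $a\geq1$ and $j<m$. Then
\[
p^{a-1}\epsilon_{j+1}=\frac{\psi(y)-y^p}{p}+p^{(p-1)a-1}y
\]
lies in $D$ as well. By hypothesis $p^{m-1}\epsilon_0=\nu/p\in D$, and so by induction $\epsilon_{m-1}\in D$. Now
\[
1-\epsilon_{m-1}=\psi(\epsilon_{m-1})-\epsilon_{m-1}^p\in pD
\]
is an idempotent in the Jacobson radical, and so $\epsilon_{m-1}=1$. The lemma follows, as $q^{p^{m-1}}\epsilon_{m-1}=\epsilon_{m-1}$.
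\end{proof}

\subsection{Splitting the unit}

If $B$ is a $K(1)$-local $\bbE_\infty$ ring, then $\pi_0B$ carries a natural power operation $\theta$ making it into a $\theta$-ring \cite{Hop}. In particular $\psi(x)=x^p+p\theta(x)$ is a ring endomorphism. On the $p$-adic $K$-theory of a space, $\psi$ is the Adams operation $\psi^p$.

\begin{prop}\label{prop:summand}
Let $C$ be cyclic of order $p^m$, with $m\geq0$, and let $B$ be a $K(1)$-local commutative $KU_p$-algebra with $C$-action. If $B^{\tau C}\neq0$, then the unit $KU_p\to B$ admits a $C$-equivariant $KU_p$-linear retraction.
\end{prop}
\begin{proof}
The spectrum $B^{\h C}$ is a $K(1)$-local commutative algebra over $KU_p^{BC}$, and
\[
\pi_0KU_p^{BC}=\bbZ_p[q]/(q^{p^m}-1),\qquad\psi(q)=q^p,
\]
where $q$ is the class of a faithful character. The transfer of $1$ from the trivial subgroup is the class $\nu=1+q+\cdots+q^{p^m-1}$ of the regular representation. Let $D$ be the quotient of $\pi_0B^{\h C}$ by its ideal of $p$-power torsion elements. The endomorphism $\psi$ descends to a lift of Frobenius on $D$. As $B^{\h C}$ is $p$-complete, $p$ lies in the Jacobson radical of $\pi_0B^{\h C}$, and so in that of $D$.

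We claim that $\nu\notin pD$. Suppose otherwise. If $m=0$, then $D=0$, so that $p$ is nilpotent in $\pi_0B$. As $\theta(p^a)$ is a unit multiple of $p^{a-1}$ for $a\geq1$, this forces $B=0$, a contradiction. If $m\geq1$, then Lemma \ref{lem:delta} shows that $e=1-q^{p^{m-1}}$ is $p$-power torsion in $\pi_0B^{\h C}$. But $e$ is the Euler class of a nontrivial character, so is invertible in $B^{\tau C}$, and $B^{\tau C}$ is rational by Lemma \ref{lem:blue}. Thus $B^{\tau C}=0$, again a contradiction.

As $D$ is torsion free, it follows that $\bbZ_p\{\nu\}\subset D$ is a pure submodule. As $\bbZ_p$ is pure-injective, there is a $\bbZ_p$-linear map $D\to\bbZ_p$ taking $\nu$ to $1$. The transfer factors as $B\to B_{\h C}\to B^{\h C}$, so we obtain a $\bbZ_p$-linear map $\pi_0B_{\h C}\to\bbZ_p$ taking the image of $1\in\pi_0B$ to $1$. By the universal coefficient theorem, this is induced by a map $B_{\h C}\to KU_p$ of $KU_p$-modules. Its adjoint $B\to KU_p$ is the desired retraction.
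\end{proof}

\subsection{The proof of Theorem \ref{thm:one}}

\begin{prop}\label{prop:borelone}
Let $W$ be a finite group, and let $T$ be an $E_1$-local commutative algebra in $\Sp^{BW}$ with $K(1)\otimes T\neq0$. Then $T$ is locally descendable if and only if $T^{\tau C}\neq0$ for every cyclic $p$-subgroup $C\subset W$.
\end{prop}
\begin{proof}
Let $B=L_{K(1)}(KU_p\otimes T)$, which is a nonzero $T$-algebra. Proposition \ref{prop:summand} for the trivial group shows that $KU_p$ is nonequivariantly a retract of $B$. Thus $T$ has height $1$. By Lemma \ref{lem:criterion}(1), $T$ is locally descendable if and only if $L_1S\in\Thick(T)$.

If $T^{\tau C}=0$, then $(-)^{\tau C}$ vanishes on all $T$-modules, and so on $\Thick(T)$. As $(L_1S)^{\tau C}\neq0$ for $C$ a cyclic $p$-group by Lemma \ref{lem:blue}(2), the stated condition is necessary.

Conversely, suppose that the condition holds, and let $C\subset W$ be a nontrivial cyclic $p$-subgroup. We claim that $B^{\tau C}\neq0$. By the smash product theorem, $T$ lies in the thick subcategory generated by the objects $KU_p\otimes T\otimes Z$ with $Z$ a spectrum. Hence $L_{K(1)}T$ lies in the thick subcategory generated by $B$-modules. If $B^{\tau C}$ were zero, then $(L_{K(1)}T)^{\tau C}$ would be zero. The fiber of $T\to L_{K(1)}T$ is rational, so $T^{\tau C}$ would be zero as well. This proves the claim.

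By Proposition \ref{prop:summand} and Lemma \ref{lem:exp}(4), we now have
\[
W/C_+\otimes KU_p\in\Thick(T)
\]
for every cyclic $p$-subgroup $C\subset W$. The geometric fixed points of the ring $b_W(KU_p)$ vanish at all other subgroups. By \cite[Theorem 6.41]{MNN17}, it therefore lies in the thick $\otimes$-ideal generated by these orbits $W/C_+$, and so the same holds for $KU_p$ in $\Sp^{BW}$. It follows that $KU_p\otimes KU_p$ lies in $\Thick(T)$. Hence so does its retract $KU_p$, and so does $L_1S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma \ref{lem:criterion}(2), we may consider each $\Phi^KT\in\Sp^{BW_GK}$ separately. If $K(1)\otimes\Phi^KT\neq0$, then Proposition \ref{prop:borelone} applies. Otherwise $\Phi^KT$ is rational. It is then either zero or contains $H\bbQ$ as an equivariant summand, and in both cases is locally descendable.
\end{proof}

\begin{ex}\label{ex:notdesc}
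Let $G=C_p$ and $T=F(G_+,KU_p)\times(H\bbQ\otimes S_G)$. Then $\Phi^eT$ has height $1$ and $\Phi^GT$ has height $0$. So $T$ is Bousfield equivalent to $b_G(KU_p)$, and $T$-localization is smashing. However $(\Phi^eT)^{tC_p}=0$, and so $T$ is not locally descendable.
\tqed
\end{ex}

\end{document}
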